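# Coincidence points, coincidence components and Diophantine equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coincidences of two maps $X^m\to Y^n$ that survive all homotopies can be counted by points (the minimum number $\mathrm{MC}$) or by path components (the minimum number $\mathrm{MCC}$). Koschorke asked whether these numbers agree whenever $\mathrm{MC}$ is finite, and he asked for complete finiteness criteria. We answer both questions.

For $n\le2$ the numbers agree whenever $\mathrm{MC}$ is finite. For $n\ge3$ the first dimension in which this fails is $m=2n-2$, with one exception: for $n=4$ it is $m=7$. In that dimension every pair of values allowed by the definitions occurs. Finiteness of $\mathrm{MC}$ is characterized by normal bordism when $m<2n-2$, and it is algorithmically undecidable for every $m\ge 2n-2$, $n\ge3$. The negative results come from one theorem, which realizes arbitrary systems of bilinear Diophantine equations by interacting Nielsen classes.

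*Mathematics Subject Classification:* 55M20 (primary); 55Q15, 55Q25, 57R90, 03D35 (secondary).

## 1. Introduction

Let $f_1,f_2\colon X^m\to Y^n$ be maps between connected smooth manifolds without boundary, with $X$ compact. Write $C(f_1,f_2)=\{x\mid f_1(x)=f_2(x)\}$. The basic invariants of the pair are

$$\mathrm{MC}(f_1,f_2)=\min\#C(f_1',f_2'),\qquad \mathrm{MCC}(f_1,f_2)=\min\#\pi_0\,C(f_1',f_2'),\tag{1.1}$$

where $f_i'$ runs through the maps homotopic to $f_i$. We have $\mathrm{MCC}\le\mathrm{MC}$, and the two numbers vanish together. The number $\mathrm{MCC}$ is finite and is bounded below by the Nielsen numbers $N_0\ge N_1\ge\dots\ge N_\infty$ of [K3].

When $m>n$ the number $\mathrm{MC}$ is often infinite. In several important settings this is the only way in which it can differ from $\mathrm{MCC}$. Examples are maps from spheres to spherical space forms [K3, Theorem 1.30], and maps from spheres to arbitrary targets when $m<2n-2$ [K2, Theorem 1.26]. This led Koschorke to the following problem.

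**Problem 1.2** ([K3, Problem 1.35]). Does finiteness of $\mathrm{MC}$ force $\mathrm{MC}=\mathrm{MCC}$ for arbitrary $X$ and $Y$? Are there complete criteria for this finiteness?

The answer to the first question depends on the dimensions.

**Theorem 1.3.** *(i) Assume that $n\le2$, or $m\le2n-3$, or $(m,n)=(6,4)$. If $\mathrm{MC}(f_1,f_2)$ is finite, then it equals $\mathrm{MCC}(f_1,f_2)$.*

*(ii) Assume one of the following:*

- *$m=2n-2$ and $3\le n\ne4$;*
- *$(m,n)=(7,4)$;*
- *$n\ge4$ and $m=n+2p-3$ for a prime $p>n$.*

*Then for every integer $b\ge1$ and every $c\in\{b,b+1,\dots,\infty\}$ there are maps $f_1,f_2\colon X^m\to Y^n$ between closed oriented manifolds with*
$$\mathrm{MCC}(f_1,f_2)=b,\qquad\mathrm{MC}(f_1,f_2)=c.$$
*If $b=1$, they can be chosen so that all Nielsen numbers vanish.*

**Corollary 1.4.** *Let $n\ge3$. The least $m$ for which $\mathrm{MCC}<\mathrm{MC}<\infty$ can occur is $2n-2$ if $n\ne4$, and $7$ if $n=4$.*

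For the second question we recall some notation from [K1]. Let $E(f_1,f_2)$ be the space of pairs $(x,\theta)$ in which $\theta$ is a path from $f_1(x)$ to $f_2(x)$, and put $\varphi=f_1^*TY-TX$. Each path component $A$ of this space determines a Nielsen class $C_A\subset C(f_1,f_2)$ and a normal bordism class $\widetilde\omega_A\in\Omega_{m-n}(A;\varphi)$. The number $N_\infty$ counts the $A$ with $\widetilde\omega_A\ne0$. The inclusion of a point induces a homomorphism $j_A\colon\pi^S_{m-n}\to\Omega_{m-n}(A;\varphi)$, well defined up to sign.

**Theorem 1.5.** *Let $n\ge3$.*

*(i) If $m\le2n-3$, then $\mathrm{MC}(f_1,f_2)$ is finite if and only if every $\widetilde\omega_A$ lies in the image of $j_A$. In that case $\mathrm{MC}=\mathrm{MCC}=N_\infty$.*

*(ii) For each fixed $m\ge2n-2$ there is no algorithm which decides whether $\mathrm{MC}(f_1,f_2)$ is finite, given simplicial maps between triangulated closed manifolds $X^m$ and $Y^n$. This remains true for maps which are trivial on fundamental groups. For $m=2n-2$ it remains true when $X$ is a connected sum of copies of $S^{n-1}\times S^{n-1}$.*

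Parts (ii) of both theorems follow from a realization theorem. A **system** $\mathcal S$ consists of a finite ordered set $I$ and the following data:

- for each $i\in I$, an unknown vector $z_i\in\mathbb Z^{r_i}$, $r_i\ge0$, and an affine function $\lambda_i(z_i)$;
- for each pair $i<j$, a function $B_{ij}(z_i,z_j)$ which is affine in each argument.

All coefficients are integers. Given an element $\alpha$ of an abelian group, put

$$\mathrm{mc}(\mathcal S,\alpha)=\min\big\{\#\{i\mid\lambda_i(z_i)\alpha\ne0\}\ \big|\ B_{ij}(z_i,z_j)=0\text{ for all }i<j\big\},\tag{1.6}$$

with $\min\emptyset=\infty$. Define $\mathrm{mcc}(\mathcal S,\alpha)$ to be the least size of a set $D\subset I$ for which the equations

$$\lambda_i(z_i)\alpha=0,\qquad B_{ij}(z_i,z_j)=0\qquad(i,j\notin D)\tag{1.7}$$

have a common solution.

**Theorem 1.8.** *Let $m$, $n$ and $\alpha\in\pi_{m-1}(S^{n-1})$ be as in one row of Table 1.9. For every system $\mathcal S$ there are closed oriented manifolds $X^m,Y^n$ and maps $f_1,f_2\colon X\to Y$, trivial on fundamental groups, with*
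$$\mathrm{MC}(f_1,f_2)=\mathrm{mc}(\mathcal S,\alpha),\qquad\mathrm{MCC}(f_1,f_2)=\mathrm{mcc}(\mathcal S,\alpha).$$
*In case I the domain is a connected sum of copies of $S^{n-1}\times S^{n-1}$, and the construction is effective.*

| Case | $n$ | $m$ | $\alpha$ |
|---|---|---|---|
| I | $n\ge3$ | $2n-2$ | the Whitehead square $[\iota,\iota]$ |
| II | $8$ | $14$ | $\nu^2$, of order $2$ |
| III | $4$ | $7$ | $\alpha_1(p)$ for $p=3$, of order $3$ |
| IV | $n\ge4$ | $n+2p-3$, $p>n$ prime | $\alpha_1(p)$, of order $p$ |

**Table 1.9.** Here $\alpha_1(p)$ is the suspension to $S^{n-1}$ of a generator of the $p$-primary part of $\pi_{2p}(S^3)$. It is detected by the Steenrod power $P^1$ (cf. [T]).

The indices $i$ correspond to Nielsen classes. The element $\lambda_i\alpha$ is the index of an isolated coincidence, and $B_{ij}$ is the coefficient of a Whitehead product which links two classes. A class which may contain infinitely many points absorbs all the products in which it takes part. An isolated point absorbs none of them.

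**Example 1.10.** Let $I=\{0,1,\dots,c\}$. Give the index $0$ no unknowns, and put $\lambda_0=0$. For $j\ge1$ take one unknown $z_j$, with $\lambda_j=1-z_j$ and $B_{0j}=z_j$. Let all other $B_{ij}$ vanish. If $\alpha\ne0$ and $c\geq 1$, then $\mathrm{mc}=c$ and $\mathrm{mcc}=1$. Thus $c$ isolated coincidences are unavoidable, but all of them can be traded for one connected coincidence set in another Nielsen class. ∎

The possibility that Nielsen classes link was pointed out in [K2, Remark 2.9]. The idea of encoding Diophantine equations by Whitehead products is due to Čadek, Krčál, Matoušek, Vokřínek and Wagner [CKMVW], who used it for extension problems of complexes. Here the equations have to be produced by the diagonal of a closed manifold, and we must control which of them an isolated point can violate. Our argument in the stable range follows the method of Hatcher and Quinn [HQ]. The equality $\mathrm{MCC}=N_\infty$ in that range is [K1, Theorem 1.10].

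We do not classify all pairs $(m,n)$ beyond the first dimension of failure. Such a classification must involve unstable homotopy groups, since $\mathrm{MC}$ takes only the values $0$ and $\infty$ when $\pi_{m-1}(S^{n-1})=0$.

**Conventions and notations.** Cohomology has integer coefficients unless stated otherwise. From section 3 on, $n\ge3$ and $d=n-1$. We use the following result of Koschorke [K1, Proposition 4.7].

**Proposition 1.11.** *If $n\ne2$, every pair can be deformed so that each Nielsen class becomes path connected or empty, each finite class becomes at most one point, and each empty class stays empty.*

## 2. The stable range and the case $(m,n)=(6,4)$

In this section we prove Theorems 1.3(i) and 1.5(i). Give $Y$ a complete Riemannian metric. Near a coincidence we can write $f_2=\exp\sigma$ for a short section $\sigma$ of $f_1^*TY$. An isolated coincidence therefore has an index in $\pi_{m-1}(S^{n-1})$, and it can be removed if this index vanishes. Its contribution to $\widetilde\omega_A$ is the image of the stabilized index under $\pm j_A$.

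We first dispose of the elementary cases. If $m<n$, both minimum numbers vanish. If $m>n$ and $n\le2$, all indices vanish, so $\mathrm{MC}$ is $0$ or $\infty$.

Suppose that $m=n\le2$ and that $C(f_1,f_2)$ has $c<\infty$ path components. Its connected components, at most $c$ in number, have disjoint compact connected manifold neighbourhoods on which $f_2=\exp\sigma$. In each of them perturb $\sigma$ to have finitely many zeros, enclose the zeros in a ball, and extend radially from the boundary of the ball. This shows $\mathrm{MC}\le\mathrm{MCC}$.

For the rest of this section assume that $m\ge n\ge3$, and that $m\le2n-3$ or $(m,n)=(6,4)$.

**Lemma 2.1.** *Let $\xi$ be an $n$-plane bundle over a compact connected $m$-manifold $Z$, and let $\sigma$ be a section without zeros on $\partial Z$. Let $e(\sigma)\in\Omega_{m-n}(Z;\xi-TZ)$ be the class of the zero set of a generic approximation.*

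*If $e(\sigma)=0$, then $\sigma|\partial Z$ extends over $Z$ without zeros. If $e(\sigma)$ lies in the image of $\pi^S_{m-n}$, it extends with at most one zero.*

*Proof.* The class $e(\sigma)$ is dual to the relative stable cohomotopy Euler class (cf. [CJ], [KW]). The sphere bundle of $\xi$ maps, by fibrewise stabilization, to a fibration with fibre $\Omega^\infty\Sigma^\infty S^{n-1}$. The Euler class vanishes precisely if $\sigma|\partial Z$ extends to a section of this fibration.

In our dimensions stabilization is bijective on $\pi_j(S^{n-1})$ for all $j\le m-1$. For $(m,n)=(6,4)$ this uses $\pi_5(S^3)\cong\pi_2^S$. So a stable section lifts, relative to $\partial Z$, over the $(m-1)$-skeleton. The obstructions on the $m$-cells vanish stably, hence they vanish.

For the second claim, prescribe one zero of the appropriate index in a small ball and apply the first claim to the complement of the ball. ∎

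**Lemma 2.2.** *Suppose that each Nielsen class is finite or is a transverse coincidence manifold. Let $L\supset C_A$ be a finite connected complex with $\dim L\le n-2$ and $2\dim L<m$. Let $g\colon L\to A$ extend the canonical map on $C_A$, and let $e\in\Omega_{m-n}(L;g^*\varphi)$ be the class defined by $C_A$.*

*If $e$ lies in the image of $\pi^S_{m-n}$, then $C_A$ can be replaced by at most one point, without changing the other classes. If $e=0$, then $C_A$ can be removed.*

*Proof.* By general position we may assume that the projection to $X$ embeds $L$, and that $L\cap C(f_1,f_2)=C_A$. Near $C_A$ we have $f_2=\exp\sigma$, and we may assume that $g$ is given there by the corresponding short geodesics.

Let $L_0$ be the complement in $L$ of a small open regular neighbourhood of $C_A$. Since $\dim L_0<n$, the section $\sigma$ extends over $L_0$ as a short section without zeros. The map $g$ provides a homotopy from $f_2|L_0$ to $\exp\sigma$, stationary on the frontier of $L_0$. As $\dim(L_0\times[0,1])<n$, we can make this homotopy coincidence free with $f_1$.

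The space $\{(x,y)\mid y\ne f_1(x)\}$ is a fibre bundle over $X$. Hence the homotopy extends to a deformation of $f_2$ which is stationary near $C(f_1,f_2)$ and creates no coincidences. Afterwards $f_2=\exp\sigma$ on a regular neighbourhood $Z$ of $L$. The zero set of $\sigma$ is $C_A$, and $e(\sigma)$ is the image of $e$. Now apply Lemma 2.1, keeping the new section short. ∎

*Proof of Theorem 1.5(i).* The condition is necessary, by the remark on isolated coincidences above.

Conversely, assume the condition and make the pair generic. An equality in $\Omega_{m-n}(A;\varphi)$ already holds over a finite complex of dimension at most $m-n+1$. We have $m-n+1\le n-2$ and $2(m-n+1)<m$. So Lemma 2.2 applies to the finitely many nonempty classes, one after the other. It leaves at most one point in each class, and no point when $\widetilde\omega_A=0$. Thus $\mathrm{MC}\le N_\infty\le\mathrm{MCC}\le\mathrm{MC}$. ∎

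*Proof of Theorem 1.3(i).* Only $(m,n)=(6,4)$ remains. By Proposition 1.11 we may assume that each nonempty class is one point. It suffices to remove this point whenever $\widetilde\omega_A=0$. Its index lies in $\pi_5(S^3)=\{0,\eta^2\}$, so we may assume that the index is $\eta^2$ and that $j_A(\eta^2)=0$.

We claim that $w_2(\varphi)\ne0$ on $A$. Otherwise a $\mathrm{Pin}^+$ structure on $\varphi$ would induce a homomorphism $\Omega_2(A;\varphi)\to\Omega_2^{\mathrm{Pin}^-}\cong\mathbb Z/8$. The Lie framed torus, which represents $\eta^2$, is nonzero in the target [KT]. This contradicts $j_A(\eta^2)=0$.

So there is a closed connected surface $L\to A$ on which $w_2(\varphi)$ is nonzero, and we may assume that it contains the point $C_A$. Consider the Atiyah–Hirzebruch spectral sequence for $\Omega_*(L;\varphi)$. The differential
$$H_2(L;\pi_1^S)\longrightarrow H_0(L;\pi_2^S)$$
is dual to $Sq^2$ on the Thom class, so it is evaluation of $w_2(\varphi)$. Thus $\eta^2$ is already zero in $\Omega_2(L;\varphi)$. Since $\dim L=2=n-2$ and $2\dim L<6$, Lemma 2.2 removes the point. ∎

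## 3. The target manifolds and Gauss classes

Choose points $h_1,\dots,h_r\in\mathbb R^n$ which are distinct modulo $\mathbb Z^n$, and let $\Lambda$ be the union of their $\mathbb Z^n$-orbits. Choose disjoint closed balls of one small radius around the points of $\Lambda$, and let $U$ be the complement of their union. **Our target $Y$ is the double of $\overline U/\mathbb Z^n$**, that is, the double of an $n$-torus with $r$ holes.

**Lemma 3.1.** *The universal cover of $Y$ is an open set $\Omega$ with $U\subset\Omega\subset\mathbb R^n\setminus\Lambda$. The translations in $\mathbb Z^n$ are deck transformations, and no other deck transformation takes a point of $U$ into $U$.*

*Proof.* The inversions in the boundary spheres of $\overline U$ generate a free product $G$ of groups of order two. The set $\Omega=G\cdot\overline U$ is a tree of copies of $\overline U$ glued along spheres. It is open, and it is simply connected because $n\ge3$. It misses $\infty$, and so it misses the centres of the balls, which are images of $\infty$ under $G$.

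The translations normalize $G$. Together with the words of even length they generate a group which acts freely and properly on $\Omega$, with quotient $Y$. ∎

If two maps $a,b\colon T\to\mathbb R^n$ have no coincidence, let $[a,b]\in H^d(T)$ be the pullback of the generator of $H^d(S^d)$ under the Gauss map $(a-b)/|a-b|$. If $T$ is a closed manifold of dimension at least $d+2$, we also allow finitely many coincidences. The class defined on their complement then extends uniquely over $T$.

For $(F_1,F_2)\colon T\to\Omega\times\Omega$, $h\in\Lambda$ and $\gamma\in\mathbb Z^n$, put
$$s_h=[F_1,h],\qquad t_h=[F_2,h],\qquad u_\gamma=[F_2,F_1+\gamma],\qquad C_\gamma=\{F_2=F_1+\gamma\}.$$
The classes $s_h$ and $t_h$ are always defined, and they are invariant under homotopies in $\Omega$. The class $u_\gamma$ is defined if $C_\gamma$ is empty, or finite in the situation just described.

The next lemma is a form of Arnold's relation [Ar] which tolerates isolated coincidences.

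**Lemma 3.2.** *Whenever the classes involved are defined, we have*
$$(u_\gamma-t_h)\cup(s_{h-\gamma}-t_h)=0,\tag{3.3}$$
$$u_\gamma\cup u_{\gamma'}=0\quad(\gamma\ne\gamma'),\qquad t_h\cup t_{h'}=0.\tag{3.4}$$

*Proof.* A product of two classes is zero if they vanish on two open sets which cover $T$.

Put $a=F_2$ and $b=F_1+\gamma$. Let $O_1$ be the set where $a$ is not on the segment from $b$ to $h$. Let $O_2$ be the set where $h$ is not on the segment from $a$ to $b$. These open sets cover $T$, since $a\ne h$ everywhere. Moreover $O_1$ misses $C_\gamma$. Linear homotopies give $[a,b]=[a,h]$ on $O_1$, and $[b,h]=[a,h]$ on $O_2$. Since $[b,h]=s_{h-\gamma}$, this proves (3.3).

Next choose disjoint parallel closed rays $R,R'$ starting at $\gamma,\gamma'$. The class $u_\gamma$ vanishes where $F_2-F_1\notin R$, and $u_{\gamma'}$ vanishes where $F_2-F_1\notin R'$. These two open sets cover $T$. The same argument applies to $t_h$ and $t_{h'}$ for $h\ne h'$. Finally $t_h\cup t_h=0$, because $t_h$ is pulled back from $S^d$. ∎

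## 4. Constructing pairs with few coincidences

In this section we prove a converse of Lemma 3.2.

Let $M$ be the connected sum of $g$ copies of $S^d\times S^d$. Up to homotopy, $M=W\cup_\beta e^{2d}$. Here $W$ is a wedge of $2g$ spheres with inclusions $\iota_k,\iota_k'$, and $\beta=\sum_k[\iota_k,\iota'_k]$.

Let $e_k,e_k'$ be the dual basis of $H=H^d(M)$. We identify $H^{2d}(M)$ with $\mathbb Z$ so that $e_k\cup e_k'=1$. Write
$$u=\sum_k\big(a_k(u)e_k+b_k(u)e_k'\big),\qquad q(u)=\sum_k a_k(u)b_k(u).$$
Let $V$ be the span of the $e_k$, and $V'$ the span of the $e_k'$. A map $W\to S^d$ with class $u$ takes $\beta$ to $q(u)[\iota,\iota]$.

In the four cases of Table 1.9 we define an $m$-dimensional complex $K$ and a function $Q\colon H\to\pi_{m-1}(S^d)$ by

$$\begin{array}{lll}
\text{I:}&K=M,&Q(u)=q(u)\alpha;\\
\text{II:}&K=W\cup_{\beta+\iota_1\circ\alpha}e^{m},&Q(u)=a_1(u)\alpha;\\
\text{III, IV:}&K=M\cup_{\iota_1\circ\alpha}e^m,&Q(u)=a_1(u)\alpha.
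\end{array}\tag{4.1}$$

In all cases $H^d(K)=H$ and $H^{2d}(K)=\mathbb Z$, with the cup product of $M$.

In cases II–IV the map $\mu\mapsto\mu\circ\alpha$ is additive on $\pi_d$ of any space. For $d>3$ this holds because $\alpha$ is a suspension. For $d=3$ the Hopf–Hilton invariants of $\alpha$ lie in the groups $\pi_{2p}(S^{2i+1})$ with $i\ge2$. These groups have no $p$-torsion, so the invariants vanish, and additivity follows from [H].

The space $U$ is homotopy equivalent to a wedge of $d$-spheres indexed by $\Lambda$. Suppose we are given classes, almost all zero, with
$$s_h\in V,\qquad t_h\in V',\qquad\text{and, in cases II–IV,}\quad a_1(s_h)\alpha=0.\tag{4.2}$$
They determine two maps $W\to U$. The first kills every $\iota_k'$ and the second kills every $\iota_k$, so both kill $\beta$. In cases II–IV both also kill $\iota_1\circ\alpha$. Hence they extend to a map
$$F=(F_1,F_2)\colon K\to U\times U.$$
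Fix any such extension.

**Proposition 4.3.** *Let $D\subset\mathbb Z^n$. For $\gamma\notin D$ let $u_\gamma\in H$ be classes, almost all zero, which satisfy (3.3) and (3.4). In cases II–IV assume also that $q(u_\gamma)=0$.*

*Then $F$ is homotopic in $U\times U$ to a map with the following property for every $\gamma\notin D$. The set $C_\gamma$ is empty if $Q(u_\gamma)=0$, and it is one point in the open $m$-cell otherwise.*

*Proof.* Put
$$P=\{(y_1,y_2)\in U\times U\mid y_2-y_1\notin\mathbb Z^n\setminus D\}.$$
The first projection $P\to U$ is a fibre bundle. Local trivializations are obtained by lifting isotopies of $U/\mathbb Z^n$, as in [FN]. The fibre $\Phi$ is homotopy equivalent to a wedge of $d$-spheres $\mu_z$. There is one sphere for each $z\in\Lambda$, and one for each $z=\gamma\notin D$.

A wedge of spheres carrying the homotopy type of $U$ can be chosen to miss any given $\mathbb Z^n$-orbit. By moving one coordinate at a time, we conclude that
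$$\pi_j(P)\longrightarrow\pi_j(U\times U)\quad\text{is onto for all }j.\tag{4.4}$$
In particular the homotopy sequence of the bundle breaks up into short exact sequences. So $P$ is $(d-1)$-connected, and $\pi_d(P)$ has a basis dual to the Gauss classes of $P$. The basis element dual to the Gauss class $u_\gamma$ is $\mu_\gamma$.

Choose $\rho\colon W\to P$ with the prescribed classes $s_h,t_h,u_\gamma$. It is homotopic to $F|W$ in $U\times U$. We claim that
$$\rho\circ\beta=\sum_{\gamma\notin D}\mu_\gamma\circ\big(q(u_\gamma)[\iota,\iota]\big).\tag{4.5}$$

Put $\theta=\rho\circ\beta$. Its first projection vanishes, so $\theta$ lies in $\pi_{2d-1}(\Phi)$. By Hilton's theorem [H],
$$\theta=\sum_z\mu_z\circ\theta_z+\sum_{z<z'}c_{zz'}[\mu_z,\mu_{z'}],\qquad\theta_z\in\pi_{2d-1}(S^d),\quad c_{zz'}\in\mathbb Z,$$
for any ordering of the indices. Composing with the Gauss maps gives $\theta_\gamma=q(u_\gamma)[\iota,\iota]$ and $\theta_h=q(t_h)[\iota,\iota]=0$.

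To compute $c_{zz'}$, form $P'=P\cup_\theta e^{2d}$. The Gauss classes extend uniquely to $P'$. Let $R\in H^{2d}(P')$ be the product in (3.3) or (3.4) which belongs to the two indices $z,z'$. By Lemma 3.2 it vanishes on $P$, so it is a multiple of the class of the new cell. Now $\rho$ extends to a map $M\to P'$ of degree one on this cell, and by hypothesis $R$ pulls back to zero. Hence $R=0$.

Restrict $R$ to $\Phi\cup_\theta e^{2d}$. There the classes $s_h$ vanish, and $t_h\cup t_h=0$ because $\theta_h=0$. So the restriction is $\pm c_{zz'}$ times the top class. Thus $c_{zz'}=0$, which proves (4.5).

In cases II–IV, additivity of composition with $\alpha$ and (4.2) give
$$\rho\circ\iota_1\circ\alpha=\sum_{\gamma\notin D}\mu_\gamma\circ\big(a_1(u_\gamma)\alpha\big).$$
In cases III and IV, formula (4.5) shows that $\rho$ extends to a map $M\to P$. By (4.4) we can choose the extension homotopic to $F|M$ in $U\times U$.

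In every case, therefore, $\rho$ takes the attaching map of the $m$-cell to $\sum\mu_\gamma\circ Q(u_\gamma)$. Remove from this cell one small ball for each nonzero summand. Then $\rho$ extends over the remainder as a map into $P$, with the following form on the boundary of the ball for $\gamma$: the coordinate $y_1$ is constant, and $y_2$ lies in a small sphere around $y_1+\gamma$. Extend radially over each ball. This creates exactly one point of $C_\gamma$.

The resulting map differs from $F$, up to homotopy, by an element of $\pi_m(U\times U)$. By (4.4) we can correct this difference inside $P$. ∎

## 5. The domain manifolds

Call a class in $H^d(X)$ **spherical** if it is the pullback of the generator under a map $X\to S^d$. Thus $u_\gamma$ is spherical whenever $C_\gamma$ is empty. In this section we replace $K$ by a manifold on which $Q$ still obstructs sphericity.

**Proposition 5.1.** *In each of the cases I–IV, and for every $g\ge1$, there are a closed connected oriented $m$-manifold $X$ and a map $\kappa\colon X\to K$ such that*

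*(a) $\kappa^*$ is bijective in degree $d$ and injective in degree $2d$;*

*(b) if $\kappa^*u$ is spherical, then $Q(u)=0$.*

*Proof.* **Case I.** Take $X=M$. A map $W\to S^d$ with class $u$ extends over $M$ only if $q(u)[\iota,\iota]=0$.

**Case II.** Let $\nu\in\pi_3^S\cong\mathbb Z/24$ be the image under $J$ of a generator of $\pi_3(SO)$. Then $\nu^2$ generates $\pi_{13}(S^7)\cong\pi_6^S\cong\mathbb Z/2$. Moreover $2\nu$ is the stable class of an element of $\pi_6(S^3)$ (cf. [T]).

Form $B=S^3\cup e^4\cup e^7$. The 4-cell is attached to $S^3$ with degree two, and the 7-cell is attached to $S^3$ by the element just mentioned. Let $\xi$ be the pullback of a generator of $\pi_4(BO)$ under the collapse $B\to B/(S^3\cup e^7)=S^4$.

The bundle $\xi$ is trivialized over $S^3\cup e^7$. Its Thom spectrum $\mathrm{Th}$, with bottom cell in dimension zero, is therefore obtained from $S^0\vee S^3$ by attaching a 4-cell along $(\pm\nu,2)$ and a 7-cell along $(0,2\nu)$.

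Let $\mathrm{Th}'$ be the 4-skeleton. The kernel of $\pi_6(S^0\vee S^3)\to\pi_6(\mathrm{Th}')$ consists of the pairs $(\nu t,2t)$ with $t\in\pi_3^S$. It contains $(\nu^2,-2\nu)$. It does not contain $(\nu^2,0)$, since $2t=0$ implies $\nu t=0$. We conclude:

$$\text{the 7-cell of Th is attached by }\nu^2\text{ on the bottom cell, and this class has order two in }\pi_6(\mathrm{Th}').\tag{5.2}$$

Since $15>2\cdot7$, there is a compact 15-dimensional handlebody which is homotopy equivalent to $B$ and has stable normal bundle $\xi$. Let $Z$ be its boundary. The map $Z\to B$ is 7-connected, so it has a homotopy section. Duality gives $H^7(Z)\cong\mathbb Z^2$. Let $e'$ be the class of the composite $Z\to B\to S^7$.

Let $Z^\circ$ be the complement of an open ball in $Z$. As $Z$ is 2-connected, $Z^\circ$ has the homotopy type of a complex of dimension at most $11$. So maps $Z^\circ\to S^7$ are in the stable range. By the Pontryagin–Thom construction and Atiyah duality, they correspond to elements of $\pi_7(\mathrm{Th}(\xi|Z),S^0)$. Restriction to $\partial Z^\circ$ corresponds to the boundary operator into $\pi_6^S$.

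By (5.2) there is an element of $\pi_7(\mathrm{Th},S^0)$ which has degree one on the 7-cell and boundary $\nu^2$. Push it forward by the section. We obtain a map $Z^\circ\to S^7$ which restricts to $\nu^2$ on the boundary. Its class $e$ satisfies $e\cup e'=1$ for a suitable orientation, so $e,e'$ is a basis of $H^7(Z)$.

For dimension reasons the two maps to $S^7$ combine to a map $Z^\circ\to S^7\vee S^7$. On the boundary this map represents $[\iota_1,\iota_1']+\iota_1\circ\nu^2$. Let $X$ be the connected sum of $Z$ and $g-1$ copies of $S^7\times S^7$. We obtain a map $\kappa\colon X\to K$ which satisfies (a).

The stable normal bundle of $X$ is pulled back from $\xi$. If $\kappa^*u$ is spherical, a regular fibre of a representing map therefore defines an element of $\pi_7(\mathrm{Th})$. Its degree on the 7-cell is $\pm u\cup e_1'=\pm a_1(u)$. By (5.2) this integer is even, which proves (b).

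**Cases III and IV.** We will construct $\kappa$ so that it satisfies (a) and has degree one on the top cell. This suffices. Indeed, $P^1u\in H^m(K;\mathbb Z/p)$ is a nonzero constant times $a_1(u)$ times the top class, while $P^1$ vanishes on spherical classes.

In case III recall that $J\colon\pi_3(SO(3))\to\pi_6(S^3)$ is onto. Choose a smooth map $\lambda\colon D^3\to SO(3)\subset SO(4)$ which equals the identity near $\partial D^3$ and satisfies $J[\lambda]=\alpha$. On a tubular neighbourhood $S^3\times D^3$ of the sphere $\iota_1$, put
$$\psi(y,v)=(\lambda(v)y,v).$$
Extend $\psi$ by the identity to a diffeomorphism of $M$. Up to homotopy it differs from the identity by the element $\pm\iota_1\circ\alpha$ on the top cell.

Let $X$ be the mapping torus of $\psi$. The inclusion $M\subset K$ is homotopic to its composite with $\psi$, by a homotopy which passes once over the 7-cell. This defines $\kappa$, of degree one for a suitable orientation. Property (a) follows from the Wang sequence.

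In case IV put $k=m-n=2p-3$. Note that $m\ge3d+2$ and $k>d+1$. Let $\mathcal B$ be the $k$-connected cover of $BO$. The stable class of $\alpha$ lies in the image of $J$, so it vanishes in $\mathcal B$-bordism. Hence there is a compact connected $\mathcal B$-manifold with boundary $S^{m-1}$ over which $\alpha\colon S^{m-1}\to S^d$ extends.

Map this manifold to $M$ through $\iota_1$. Form its interior connected sum with the stably parallelizable manifold $M\times S^{m-2d}$, mapped to $M$ by the projection. Interior surgery on spheres of dimension at most $d$ makes the resulting map to $M\times\mathcal B$ $(d+1)$-connected (cf. [W, Chapter 1]). As $3d<m$, the surgeries can be made disjoint from one slice $M\times\{*\}$.

Cap off the boundary with a ball, and map this ball to the $m$-cell of $K$. We obtain $X$ and a map $\kappa$ of degree one on the top cell. Connectivity shows that $\kappa^*$ is bijective in degree $d$. The surviving slice shows that it is injective in degree $2d$. ∎

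## 6. Realizing systems

In this section we prove Theorem 1.8. By a *plane* we mean a summand $\langle e_k,e_k'\rangle$ of $H$. The genus $g$ will be the total number of planes that we use.

**Step 1: the functions $B_{ij}$ and $\lambda_i$.** We define affine maps $v_i$ from $\mathbb Z^{r_i}$ to a sum $H_0$ of planes.

Write each $B_{ij}$ as a sum of products $\phi(z_i)\psi(z_j)$ of affine functions. For each product take a new plane $\langle e,e'\rangle$. Give $v_i$ the component $\phi(z_i)e$ and give $v_j$ the component $\psi(z_j)e'$.

In case I take one further plane for each $i$, and give $v_i$ the component $e+\lambda_i(z_i)e'$ in it. In cases II–IV reserve instead the first plane of $H$, and give every $v_i$ the component $\lambda_i(z_i)e_1$. All other components are zero.

Put $z_{i0}=1$ and write $v_i(z_i)=\sum_{k=0}^{r_i}z_{ik}v_{ik}$. For each pair $(i,k)$ add two auxiliary planes, with coordinates $(a_{ik},b_{ik})$ and $(\bar a_{ik},\bar b_{ik})$.

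Let $U_i(z_i)\in H$ be the class with $H_0$-component $v_i(z_i)$, with $a_{ik}=\bar b_{ik}=z_{ik}$ for all $k$, and with all other auxiliary coordinates zero. Then
$$U_i(z_i)\cup U_j(z_j)=B_{ij}(z_i,z_j)\quad(i<j),\qquad Q(U_i(z_i))=\lambda_i(z_i)\alpha.\tag{6.1}$$
In cases II–IV we also have $q(U_i(z_i))=0$.

**Step 2: the maps.** Every linear form in the $b$-coordinates is $u\mapsto u\cup\sigma$ for a unique $\sigma\in V$. Every linear form in the $a$-coordinates is $u\mapsto u\cup\tau$ for a unique $\tau\in V'$. We identify such forms with these classes.

Choose distinct $\gamma_i\in\mathbb Z^n$ for $i\in I$. Let $o$ be $1$ in case I, and the order of $\alpha$ in the other cases. List the following triples $(\sigma,\tau,\delta)\in V\times V'\times\mathbb Z^n$:

1. $(\bar b_{ik},\,a_{ik},\,\gamma_i)$ for all $i,k$;
2. $(\bar b_{i0},\,\bar a_{i0},\,\gamma_i)$ for all $i$;
3. $(b_{ik},0,0)$ and $(0,\bar a_{ik},0)$ for all $i,k$;
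4. $\big(o\,(b-\sum_{i,k}b(v_{ik})\bar b_{ik}),\,0,\,0\big)$ for each $b$-coordinate $b$ of $H_0$;
5. $\big(0,\,a-\sum_{i,k}a(v_{ik})a_{ik},\,0\big)$ for each $a$-coordinate $a$ of $H_0$.

The product $\tau\cup\sigma$ equals $1$ for the triples of type 2, and $0$ for all others.

Let $r$ be the number of triples, and let $Y$ be the manifold of section 3. If the $l$-th triple is $(\sigma,\tau,\delta)$, put $s_{h_l}=\sigma$ and $t_{h_l+\delta}=\tau$. Put all other classes $s_h,t_h$ equal to zero. The factor $o$ ensures (4.2).

We obtain $F\colon K\to U\times U$. With $\kappa$ as in Proposition 5.1, let $f_1,f_2\colon X\to Y$ be the projections of $F_1\circ\kappa$ and $F_2\circ\kappa$.

For fixed $\gamma$, the relations (3.3) say the following about $u=u_\gamma$, for each triple:
$$\begin{cases}u\cup\sigma-u\cup\tau=\tau\cup\sigma&\text{if }\gamma=\delta,\\ u\cup\sigma=u\cup\tau=0&\text{if }\gamma\ne\delta.\end{cases}$$
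Take $\gamma=\gamma_i$. Type 1 gives $a_{ik}=\bar b_{ik}$; call this number $z_{ik}$. It also gives $a_{jk}=\bar b_{jk}=0$ for $j\ne i$. Type 3 makes the remaining auxiliary coordinates vanish, and then type 2 gives $z_{i0}=1$. Types 4 and 5 say that the $H_0$-component of $u$ is $v_i(z_i)$. Conversely, each $U_i(z_i)$ satisfies all these conditions. Hence

$$\text{the solutions of (3.3) for }\gamma=\gamma_i\text{ are exactly the classes }U_i(z_i).\tag{6.2}$$

For every other $\gamma$, the class $u_\gamma=0$ is a solution.

**Step 3: lower bounds.** Consider any pair homotopic to $(f_1,f_2)$, and lift the homotopy to $\Omega\times\Omega$. The lifted pair has the classes $\kappa^*s_h$ and $\kappa^*t_h$. Its sets $C_{\gamma_i}$ are disjoint, and they are open and closed in the coincidence set.

If $C_{\gamma_i}$ is finite, then Lemma 3.2, Proposition 5.1(a) and (6.2) give $u_{\gamma_i}=\kappa^*U_i(z_i)$ for some $z_i$. If $C_{\gamma_j}$ is finite too, with $i<j$, then $B_{ij}(z_i,z_j)=0$ by (3.4) and (6.1). If $C_{\gamma_i}$ is empty, then $\lambda_i(z_i)\alpha=0$ by Proposition 5.1(b).

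So the set $D=\{i\mid C_{\gamma_i}\ne\emptyset\}$ makes (1.7) solvable. This gives $\mathrm{MCC}\ge\mathrm{mcc}$.

If the whole coincidence set is finite, all $z_i$ are defined and all $B_{ij}$ vanish on them. Each $i$ with $\lambda_i(z_i)\alpha\ne0$ then contributes a point. This gives $\mathrm{MC}\ge\mathrm{mc}$.

**Step 4: upper bounds.** By Lemma 3.1, the nonempty Nielsen classes of a pair lifted to $U\times U$ are its nonempty sets $C_\gamma$.

Given $D\subset I$ and a solution of (1.7), apply Proposition 4.3 to the set $\{\gamma_i\mid i\in D\}$. Take $u_{\gamma_i}=U_i(z_i)$ for $i\notin D$, and $u_\gamma=0$ when $\gamma$ is none of the $\gamma_i$. After composing with $\kappa$ we get a pair homotopic to $(f_1,f_2)$ with at most $\#D$ nonempty Nielsen classes. Proposition 1.11 gives $\mathrm{MCC}\le\#D$.

Given a solution of all the equations $B_{ij}=0$, apply Proposition 4.3 in the same way with the empty set. Make $\kappa$ transverse to the resulting points of the open $m$-cell. We get a pair with finitely many coincidences, all in classes $C_{\gamma_i}$ with $\lambda_i(z_i)\alpha\ne0$. Proposition 1.11 gives $\mathrm{MC}\le\mathrm{mc}$.

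It remains to check effectivity in case I. We may take for $F_1$ the standard map from $M$ to the wedge of its first factors, followed by a map of this wedge into $U$ with the prescribed degrees. We define $F_2$ in the same way from the second factors. The manifolds and these maps have explicit piecewise linear models, so simplicial representatives can be computed from $\mathcal S$. This completes the proof of Theorem 1.8. ∎

## 7. The minimum numbers MC and MCC

In this section we deduce the remaining claims of the introduction.

*Proof of Theorem 1.3(ii).* By Adams' theorem [A], the Whitehead square of $S^{n-1}$ is nonzero for $n\ge3$ unless $n=4$ or $n=8$. So in each of the listed dimensions Table 1.9 provides an element $\alpha\ne0$.

If $c$ is finite, start with the system of Example 1.10, with $c-b+1$ in place of $c$. If $c=\infty$, start with two indices without unknowns, with $\lambda_1=\lambda_2=0$ and $B_{12}=1$. In either case $\mathrm{mcc}=1$.

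Now add $b-1$ indices without unknowns, each with $\lambda_i=1$ and with all new functions $B_{ij}$ zero. This raises both $\mathrm{mc}$ and $\mathrm{mcc}$ by $b-1$. Theorem 1.8 gives the required pair.

Suppose that $b=1$. Then (1.7) is solvable with $D=I\setminus\{i\}$ for every $i$. By Step 4 of section 6, each individual Nielsen class can be made empty. So every class is inessential and all Nielsen numbers vanish. ∎

Corollary 1.4 follows from the two parts of Theorem 1.3.

*Proof of Theorem 1.5(ii).* By Matiyasevich's theorem [M], integer solvability of polynomial equations is undecidable. By introducing new variables, we can turn any polynomial equation into a finite list of equations of the forms
$$x=1,\qquad x=x',\qquad x+x'=x'',\qquad xx'=x'',$$
with distinct variables within each equation.

We build a system with one index for each variable and one for each equation. The unknown of a variable's index is that variable. The index of an equation has two unknowns $s,t$. It is joined to the indices of its variables by the following functions $B$.

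| Equation | with $x$ | with $x'$ | with $x''$ |
|---|---|---|---|
| $x=1$ | $x-1$ | | |
| $x=x'$ | $s-x$ | $s-x'$ | |
| $x+x'=x''$ | $s-x$ | $t-x'$ | $s+t-x''$ |
| $xx'=x''$ | $s-x$ | $sx'-t$ | $t-x''$ |

All other functions $B_{ij}$, and all $\lambda_i$, are zero. Then $\mathrm{mc}=0$ if the polynomial equation is solvable, and $\mathrm{mc}=\infty$ if it is not. Case I of Theorem 1.8 holds for every $n\ge3$, whether or not $\alpha$ vanishes. This proves the claim for $m=2n-2$.

For $m>2n-2$, compose the same maps with the projection $M\times S^{m-2n+2}\to M$. If the original pair can be made coincidence free, so can the new one. Conversely, suppose that the new pair can be deformed to have finitely many coincidences. Then some slice $M\times\{*\}$ contains none of them, so the original pair can be made coincidence free. Thus the new pair has finite $\mathrm{MC}$ exactly when the polynomial equation is solvable. ∎
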